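\documentclass[11pt]{amsart}
\usepackage{amssymb,bm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}
\def\EE{\mathbb E}
\def\PP{\mathbb P}
\def\dist{\operatorname{dist}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Multilinear Hilbert transforms with generic slopes]{Boundedness of multilinear Hilbert transforms with generic slopes on Lebesgue and modulation spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Estimates with H\"older scaling are derived for multilinear Hilbert transforms of arbitrarily high degree. When all arguments but one are fixed, the resulting linear operator is bounded for almost every choice of slopes, and its operator norm is locally integrable in the slopes. For fixed slopes, the exact range of boundedness on modulation spaces is determined, except on one critical hyperplane, where the problem is equivalent to the one on Lebesgue spaces.
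\end{abstract}

\maketitle

\section{Introduction and motivation}

Multilinear Hilbert transforms are the basic multilinear pseudodifferential operators with modulation symmetry. Whether they obey the same estimates as the pointwise product is a central open question of time-frequency analysis. In this paper we prove such estimates in every degree, for slopes that are generic with respect to all but one of the arguments.

\subsection{Multilinear Hilbert transforms}
For slopes $\bm a=(a_1,\dots,a_n)\in\RR^n$ and Schwartz functions $f$ and $\bm b=(b_1,\dots,b_n)$, the $(n+1)$-linear Hilbert transform is
\[
H_{\bm a}(f,\bm b)(x)=\text{p.v.}\int_\RR f(x+t)\prod_{i=1}^n b_i(x+a_it)\,\frac{dt}t .
\]
Its symbol is $\pi i\operatorname{sign}(\xi_0+a_1\xi_1+\dots+a_n\xi_n)$. It is conjectured to map $L^{p_0}\times\dots\times L^{p_n}$ into $L^p$ when $\sum 1/p_i=1/p$ and all exponents lie in $(1,\infty)$.

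The case $n=1$ is the theorem of Lacey and Thiele \cite{LT1,LT2}. Muscalu, Tao and Thiele \cite{MTT} treated symbols that are singular along subspaces of small dimension, a condition which fails here as soon as $n\ge2$. For $n=2$ and $\bm a=(2,3)$, an $L^3\times L^3\times L^3\to L^1$ bound was recently obtained by OpenAI \cite{OAI}, and Hu \cite{Hu} extended it to $2<p_i<\infty$, $2/3<p<2$. For $n\ge3$, the estimates of Tao \cite{Tao}, Zorin-Kranich \cite{ZK}, and Durcik, Kova\v c and Thiele \cite{DKT} improve on the trivial bound for truncations, but their constants grow with the number of scales.

\subsection{Averages over the slopes}
The average $\int_{[0,1]^n}H_{\bm a}(\cdot,\bm b)\,d\bm a$ is Calder\'on's commutator of order $n$, a linear operator with coefficients $\bm b$. Calder\'on's proposal to estimate the first commutator by integrating the norms of the operators $H_{a}(\cdot,b)$ is the origin of the conjecture; see \cite{LT2,Th}. Averages of this kind are well understood in every degree \cite{CJ,SSS,DR}. In these results the integral in $\bm a$ is taken \emph{before} the norm. This destroys the modulation symmetry, and gives no information on the individual operators $H_{\bm a}(\cdot,\bm b)$.

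\subsection{Multilinear Hilbert transforms on modulation spaces}
Molahajloo, Okoudjou and Pfander \cite{MOP} approached these operators through integrability conditions on the short-time Fourier transform of the symbol. They obtained bounds on products of modulation spaces $M^{p_i,q_i}$ for $n=1$, and some for $n=2$. All of these require the strict inequality $\sum1/p_i>1/p$, and so stop short of H\"older scaling.

\subsection{Our contributions}
We estimate the integral of the operator norms. The following is a special case of our main result, Theorem~\ref{main}.

\begin{theorem}\label{model}
Let $n\ge2$ and $A>0$. For all Schwartz functions $b_1,\dots,b_n$,
\[
\int_{[-A,A]^n}\ \sup_{\|f\|_{n+1}\le1}\|H_{\bm a}(f,\bm b)\|_{1}\,d\bm a\le C_{n,A}\prod_{i=1}^n\|b_i\|_{n+1}.
\]
\end{theorem}

By density, every $\bm b\in (L^{n+1})^n$ thus defines a bounded operator $H_{\bm a}(\cdot,\bm b):L^{n+1}\to L^1$ for almost every $\bm a$. To our knowledge, no estimate of this kind was known for any $n\ge3$.

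The position of the supremum is the point of the theorem. Write $e(x)=e^{2\pi ix}$, and for $\bm\xi\in\RR^n$ put
\begin{equation}\label{ab}
\alpha(\bm\xi)=-\sum_i(1-a_i)\xi_i,\qquad \beta(\bm\xi)=-\sum_i a_i\xi_i .
\end{equation}
Multiplying each $b_i$ by $e(\xi_ix)$ and $f$ by $e(\beta(\bm\xi)x)$ multiplies $H_{\bm a}(f,\bm b)$ by $e(-\alpha(\bm\xi)x)$. Hence the integrand in Theorem~\ref{model} is invariant under independent modulations of all the $b_i$, and averaging produces no decay at high frequencies.

We use the slopes in a different way. At a given accuracy, each $b_i$ has locally only finitely many relevant frequencies. For most $\bm a$, the maps $\alpha$ and $\beta$ are bi-Lipschitz, with polynomial constants, on the product of these frequency sets. This makes the operator block diagonal in phase space, and sorting the blocks by the number of their frequencies costs only logarithmic factors. Smoothing estimates within the blocks then give a power gain.

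The language of tiles, trees and forests is that of Fefferman \cite{Fe} and of Lacey and Thiele. Lemma~\ref{bessel} is a form of the Bessel inequality in \cite{LT1}, and Lemma~\ref{energy} is a variant of logarithmic estimates of Bourgain \cite{Bo} and of Demeter, Tao and Thiele \cite{DTT}. The use of generic projections is in the spirit of Kaufman \cite{Ka}, and the sorting resembles the heavy path decomposition of Sleator and Tarjan \cite{ST}.

Our theorem does not settle the conjecture, because the exceptional set of slopes depends on $\bm b$. On modulation spaces we can treat fixed slopes. Theorem~\ref{mod} gives the exact range for every $n$ when $\sum1/p_i\ne1/p$, and shows that the remaining case is equivalent to the Lebesgue space problem. Corollary~\ref{crit} gives bounds in that case for generic slopes.

\subsection{Outline}
Section~\ref{s2} contains the Bessel type inequalities and the estimates at a single scale. The main theorem is proved in Section~\ref{s3}. Section~\ref{s4} treats modulation spaces.

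\section{Tiles, forests, and estimates at a single scale}\label{s2}

In this section and the next, $n\ge2$. Fix a probability density $\varphi\in C_c^\infty(\RR)$ which is positive on $[-A,A]$ and satisfies $\varphi(a)=\varphi(1-a)$. We regard $a_1,\dots,a_n$ as independent random variables with density $\varphi$. Implicit constants, and the constants $c,C>0$, depend only on $n$, $A$ and the Lebesgue exponents. We write $M_qu=(M|u|^q)^{1/q}$, where $M$ is the Hardy--Littlewood maximal operator.

\subsection{Background on tiles}
Let $w(x)=(1+|x|)^{-10}$. For a dyadic interval $I$ with center $x_I$, put
\[
w_I(x)=w\Big(\frac{x-x_I}{|I|}\Big),\qquad \av u_I=\Big(\frac1{|I|}\int|u|^2w_I\Big)^{1/2}\lesssim\inf_I M_2u .
\]
A \emph{tile} is a pair $P=(I,\nu)$ with $I$ dyadic and $\nu\in\ZZ$. We write $I_P=I$ and $\omega_P=|I|^{-1}[\nu-1,\nu+1]$, and identify $P$ with the rectangle $I_P\times\omega_P$. Fix $\rho\in C_c^\infty(-1,1)$ with $\sum_\nu\rho(\cdot-\nu)=1$. For a Schwartz function $u$ and $S\subset\ZZ$, define
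\[
\widehat{u_P}(\xi)=\rho(|I|\xi-\nu)\widehat u(\xi),\qquad c_P(u)=\sup w_I|u_P|,
\]
\[
u_{I,S}=\sum_{\nu\in S}u_{(I,\nu)},\qquad \gamma_I(u,S)^2=\sum_{\nu\in S}c_{(I,\nu)}(u)^2 .
\]
By Bernstein's inequality, the $k$th derivative of $e(-\nu x/|I|)u_P(x)$ is $O_k(|I|^{-k}c_P(u)/w_I)$. We also have
\begin{equation}\label{orth}
\gamma_I(u,\ZZ)\lesssim\av u_I,\qquad \frac1{|I|}\int|u_{I,S}|^2w_I^4\lesssim\gamma_I(u,S)^2 .
\end{equation}
The first inequality follows from Bernstein's inequality and Bessel's inequality for Fourier series. For the second, replace $w_I^2$ by a comparable function with spectrum in $|I|^{-1}[-1,1]$ and use Plancherel's theorem.

Evaluating $u_P$ where the supremum is attained, we can write
\[
\lambda_P:=|I_P|^{1/2}c_P(u)=\langle u,\phi_P\rangle .
\]
Here $\phi_P$ has spectrum in $\omega_P$, and the $k$th derivative of $e(-\nu x/|I|)\phi_P(x)$ is $O_k(|I|^{-1/2-k}w_I)$.

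\subsection{Bessel type results}
All collections of tiles below are finite.

\begin{lemma}\label{bessel}
Let $\av u_J\le1$, and let $\mathbf P$ be a collection of tiles with $I_P\subset J$ and $s<c_P(u)\le2s$. If no point of $\RR^2$ lies in more than $B$ of these tiles, then $\sum_{\mathbf P}|I_P|c_P(u)^2\lesssim B|J|$.
\end{lemma}

\begin{proof}
Let $Q(x)=(1+|x-x_J|^2/|J|^2)^3$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{dual}
\sum\lambda_P^2\lesssim|J|^{1/2}\Big\|\sum\lambda_PQ\phi_P\Big\|_2 .
\end{equation}
Since $Q$ is a polynomial, $Q\phi_P$ has spectrum in $\omega_P$. For $|I_{P'}|\le|I_P|$ we have
\begin{equation}\label{inner}
\lambda_P\lambda_{P'}|\langle Q\phi_P,Q\phi_{P'}\rangle|\lesssim c_P(u)c_{P'}(u)\int_{I_{P'}}w_{I_P}^{2/5}.
\end{equation}
The left side vanishes unless $\omega_{P'}$ contains an endpoint of $\omega_P$. For fixed $P$, the corresponding intervals $I_{P'}$ overlap at most $2B$ times. So the squared norm in \eqref{dual} is $O(B\sum\lambda_P^2)$, which proves the lemma.
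\end{proof}

Let $D\ge2$. A \emph{tree} $T$ has a dyadic top interval $I_T$, a frequency $\xi_T\in\RR$, and a collection of tiles $(I,\nu)$ with $I\subset I_T$ and $|\nu-\xi_T|I||\le D$. A tile of $T$ is \emph{central} if $|\nu-\xi_T|I||\le3$, and \emph{lacunary} otherwise. A finite family of trees is a \emph{$D$-forest} if $\sum_T1_{I_T}\le D$ and if, whenever $P\in T$, $P'\in T'\ne T$, $|I_{P'}|\le|I_P|$ and $\omega_P\cap\omega_{P'}\neq\emptyset$, we have
\begin{itemize}
\item[(F1)] $I_{P'}\cap I_P=\emptyset$;
\item[(F2)] $I_{P'}\cap I_T=\emptyset$, provided that $|I_{P'}|\le|I_P|/D$.
\end{itemize}
Put
\[
E_Tu=\sup_{P\in T\text{ central}}c_P(u)^21_{I_P}+\sum_{P\in T\text{ lacunary}}c_P(u)^21_{I_P}.
\]

\begin{lemma}\label{energy}
Suppose that $\av u_{I_P}\le1$ for all tiles of a $D$-forest, and let $\Omega=\bigcup I_P$. For $1\le k\le n$,
\[
\Big\|\sum_TE_Tu\Big\|_k\lesssim(\log D)^2|\Omega|^{1/k}.
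\]
\end{lemma}

\begin{proof}
Fix the interval $J$ of one of the tiles, and consider only tiles with $I_P\subset J$. If $P\in T$ is lacunary and $\xi\in\omega_P$, then $2\le|\xi-\xi_T||I_P|\le D+1$. Together with (F1), this shows that the lacunary tiles overlap $O(\log D)$ times. Since $c_P(u)\lesssim1$, Lemma~\ref{bessel} gives $\sum\lambda_P^2\lesssim(\log D)^2|J|$ for the lacunary tiles with $c_P(u)>D^{-2}$.

Split the other lacunary tiles into $O(\log D)$ classes, in each of which distinct lengths $|I_P|$ have ratio greater than $D$. Within a class, expand the square of the norm in \eqref{dual}. Pairs of equal length contribute $O(\sum\lambda_P^2)$ by Schur's test. If $P\in T$, $|I_{P'}|<|I_P|$ and $\omega_P\cap\omega_{P'}\ne\emptyset$, then $P'\notin T$, so $I_{P'}\subset I_T^c$ by (F2). By \eqref{inner}, such pairs contribute at most
\[
CD^{-4}\log D\sum_T\sum_{P\in T}\int_{I_T^c}w_{I_P}^{2/5}\lesssim D^{-3}\log D\sum_T|I_T\cap J|\lesssim|J| .
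\]
Hence $\sum\lambda_P^2\lesssim|J|$ in each class. We have shown that the lacunary tiles satisfy a Carleson condition with constant $O((\log D)^2)$.

Now consider the whole forest. For each $T$ and each dyadic $s\ge D^{-1}$, take the central tiles of $T$ with $s<c_P(u)\le2s$, and select one for each maximal interval. For fixed $s$, the selected tiles are pairwise disjoint. By Lemma~\ref{bessel}, all selected tiles together satisfy a Carleson condition with constant $O(\log D)$. The sum over $T$ of the suprema in $E_Tu$ is at most
\[
4D^{-1}1_\Omega+4\sum_{P\text{ selected}}c_P(u)^21_{I_P}.
\]
The John--Nirenberg inequality for Carleson sequences completes the proof.
\end{proof}

Next, coefficients that are individually small near a frequency have a small square sum there.

\begin{lemma}\label{small}
Let $\mathcal I$ be a finite family of dyadic subintervals of $J$ which contains, with each interval, all its ancestors up to $J$. Let $\xi\in\RR$ and $0<\delta\le1\le R$. Suppose that for $I\in\mathcal I$ we have $\av u_I\le1$, and $c_{(I,\nu)}(u)\le\delta$ whenever $|\nu-\xi|I||\le1/\delta$. Then
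\[
\Sigma^2:=\sum_{I\in\mathcal I}\ \sum_{3<|\nu-\xi|I||\le R}|I|\,c_{(I,\nu)}(u)^2\lesssim R^4\delta^{1/12}|J| .
\]
\end{lemma}

\begin{proof}
Multiply $u$, the $u_P$ and the $\phi_P$ by $e(-\xi x)$. Then $\Sigma^2=\langle u,h\rangle$, where $h=\sum\lambda_P\phi_P$ is summed over the tiles in $\Sigma$. By Plancherel's theorem and Schur's test, $\|h\|_2\lesssim R\Sigma$. The function
\[
d(x)=\min\Big\{|J|,\ \min_{I\in\mathcal I}\big(|I|+\dist(x,I)\big)\Big\}
\]
is $1$-Lipschitz. If $|I|<d(x)$, then $w_I(x)\lesssim(|I|/d(x))^5w_I(x)^{1/2}$. Hence $\sum_{I\in\mathcal I}(d/|I|)^2w_I\lesssim1$, and the Cauchy--Schwarz inequality gives $\|dh'\|_2\lesssim R^2\Sigma$.

Let $K=3\delta^{-1/24}$. Let $h_1=\zeta h$, where $\zeta$ is a standard cutoff equal to $1$ on $KJ$ and supported in $2KJ$. Off $KJ$ we have $w_I\lesssim(|I|/|J|)^{10}w_J$, so
\[
|\langle u,h-h_1\rangle|\lesssim K^{-1}R|J|^{1/2}\Sigma .
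\]
For $|s|\le K^{-6}$ put $\Phi_s(x)=x+sd(x)$. Then $\langle u,h_1\rangle=\langle u\circ\Phi_s,(h_1\circ\Phi_s)\Phi_s'\rangle$, and
\[
\|(h_1\circ\Phi_s)\Phi_s'-h_1\|_2\lesssim|s|\big(\|h_1\|_2+\|dh_1'\|_2\big)\lesssim K^{-6}R^2\Sigma .
\]
Also $\|u\|_{L^2(4KJ)}\lesssim K^5|J|^{1/2}$. Let $\widetilde u$ be a smooth average of $u\circ\Phi_s$ over $|s|\le K^{-6}$. It follows that
\[
|\langle u-\widetilde u,h_1\rangle|\lesssim K^{-1}R^2|J|^{1/2}\Sigma .
\]

For $x\in2KJ$ there is $I\in\mathcal I$ with $|I|\approx d(x)$ and $\dist(x,I)\lesssim K|I|$. Expand $u$ in the tiles over $I$ and integrate by parts in $s$. This gives
\[
|\widetilde u(x)|\lesssim K^{10}\sum_\nu c_{(I,\nu)}(u)\big(1+K^{-6}|\nu-\xi|I||\big)^{-2}\lesssim K^{22}\delta .
\]
Altogether $\Sigma\lesssim R^2(K^{-1}+K^{23}\delta)|J|^{1/2}$, as required.
\end{proof}

\subsection{Averaging at a single scale}
We need a quantitative form of the classical smoothing property of the X-ray transform. For $\Psi$ on $\RR^3$, let
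\[
\mathcal X\Psi(x,t,h,k)=\int\Psi\big(x+at,(1-a)h,ak\big)\varphi(a)\,da .
\]

\begin{lemma}\label{xray}
If $\Gamma\ge1$, $\|\Psi\|_{3/2}\le1$ and $\|\widehat\Psi\|_\infty\le\delta\le1$, then $\int_{[-\Gamma,\Gamma]^4}|\mathcal X\Psi|\lesssim\Gamma^C\delta^c$.
\end{lemma}

\begin{proof}
Fix $a$ and $t$, and apply H\"older's inequality in $(x,h,k)$. As $|a(1-a)|^{-1/s}$ is locally integrable for $s>1$, the operator $\mathcal X$ maps $L^s(\RR^3)$ into $L^1([-\Gamma,\Gamma]^4)$ with norm $O(\Gamma^C)$, for $s=4/3$ and $s=2$.

Suppose for the moment that $\|\Psi\|_2=1$ and that $\Psi$ has spectrum outside the ball of radius $R$. By the same argument, the set where $|h|\le\epsilon$ or $|k|\le\epsilon$ contributes $O(\Gamma^C\epsilon^{1/2})$. On the remaining set, let $\sigma=(t/k,-h/k)$, and let $\Psi_\sigma$ be a smooth average of $\Psi(\cdot+s(\sigma,1))$ over $|s|\le\epsilon^2$. These translations shift the variable $a$ by at most $\epsilon$. Hence replacing $\Psi$ by $\Psi_\sigma$ costs $O(\Gamma^C\epsilon)$.

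The map $(x,t,h,k,a)\mapsto(x+at,(1-a)h,ak,\sigma)$ is injective on this set, with Jacobian $|h|/k^2$. By the Cauchy--Schwarz inequality and Plancherel's theorem, what remains is at most
\[
C(\Gamma/\epsilon)^C\Big(\int_{|\sigma|\le2\Gamma/\epsilon}\|\Psi_\sigma\|_2^2\,d\sigma\Big)^{1/2}\lesssim(\Gamma/\epsilon)^{C}R^{-1/2}.
\]
Taking $\epsilon$ to be a small negative power of $R$ gives the bound $O(\Gamma^CR^{-c})$.

Now split the given $\Psi$ smoothly at frequency $R$. By interpolation between $L^{4/3}$ and $L^2$, the high frequencies contribute $O(\Gamma^CR^{-c})$. The low frequency part is $O(R^3\delta)$ pointwise. Take $R=\delta^{-1/4}$.
\end{proof}

In the next lemma, $\|v\|=\|vw^2\|_2$, $z_i=x+a_i(y-x)$, and
\[
W_0(x,y)=\min(1,|x-y|)^n(1+|x|+|y|)^{-100n}.
\]
Given $v_1,\dots,v_n$, put $\mu=\prod\|v_i\|^2$ and $\Pi(x,y)=\prod v_i(z_i)$. Let $W$ be a kernel with $|W|\lesssim W_0(1+|x|+|y|)^{-100}$.

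\begin{lemma}\label{single}
\begin{itemize}
\item[(a)] The quantity $\Theta=\|W_0\Pi\|_{L^2(\RR^2)}$ satisfies $\EE\,\Theta^2\lesssim\mu$. The same holds if some indices are omitted from both $\Pi$ and $\mu$.
\item[(b)] If some $v_j$ has no spectrum in $(-R,R)$, where $R\ge1$, then
\[
\EE\sup_U\int\Big|\int U(x,y)\Pi(x,y)\,dy\Big|^2dx\lesssim R^{-c}\mu .
\]
The supremum is over all $1$-Lipschitz $U$ with $|U|\le W_0$. The same holds with $dx$ and $dy$ interchanged.
\item[(c)] Let $\|v_i\|\lesssim1$ for all $i$, and $0<\delta\le1$. Suppose that some $v_j$ is a finite sum $\sum_\nu u_\nu$, where $u_\nu$ has spectrum in $[\nu-1,\nu+1]$ and $|u_\nu|\le\delta/w$. Then
\[
N=\sup_{|f|,|g|\le1}\Big|\iint g(x)f(y)W\Pi\,dx\,dy\Big|
\]
satisfies $\PP(N>\delta^c)\lesssim\delta^c\mu$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from independence and the bound
\begin{equation}\label{one}
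\EE|v_i(z_i)|^2\lesssim|x-y|^{-1}(1+|x|+|y|)^{40}\|v_i\|^2 .
\end{equation}
For $\Gamma\ge2$, let $E=\{t:\Gamma^{-1}\le|t|\le\Gamma\}$ and $\mathcal R=\{|x|\le\Gamma,\ y-x\in E\}$. By \eqref{one}, the complement of $\mathcal R$ contributes $O(\Gamma^{-1}\mu)$ to the second moments in (b) and (c). On $\mathcal R$ we may replace $v_j$ by $V=\zeta v_j$, where $\zeta$ is a smooth cutoff to an interval of length $O(\Gamma)$.

(b) Normalize $\|v_i\|=1$. Integrate by parts in $t=y-x$ to remove $U$. At the cost of a factor $\Gamma^C$, it then suffices to bound, uniformly in $s$,
\[
\EE\int_{|x|\le\Gamma}\Big|\int_{E\cap(-\infty,s]}\Pi(x,x+t)\,dt\Big|^2dx .
\]
Expand the square and use \eqref{one} for $i\ne j$. This gives the bound
\[
C\Gamma^C\int_{|x|\le\Gamma}\iint_{E^2}|G|\,dt\,dt'\,dx,\qquad G=\int V(x+at)\overline{V(x+at')}\varphi(a)\,da .
\]
On this domain $|G|\lesssim\Gamma\|V\|_2^2$, and likewise for the associated bilinear expression. The part of $V$ with frequencies in $[-R/2,R/2]$ has $L^2$ norm $O(\Gamma^C/R)$, so we may discard it. Since
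\[
G=\iint\widehat V(\xi)\overline{\widehat V(\xi')}\,e((\xi-\xi')x)\,\widehat\varphi(\xi't'-\xi t)\,d\xi\,d\xi',
\]
Plancherel's theorem and the Cauchy--Schwarz inequality give
\[
|t-t'|\int|G|^2dx\lesssim\iint|\widehat V(\xi)|^2|\widehat V(\xi')|^2|\widehat\varphi(\xi't'-\xi t)|\,d\xi\,d\xi' .
\]
The integral of the right side in $t$ is $O(\Gamma^C/R)$. Treating $|t-t'|\le R^{-1/3}$ trivially, we obtain the total bound $O(\Gamma^{-1}+\Gamma^CR^{-1/3})$. Choose $\Gamma$ to be a small power of $R$. The last assertion follows from the symmetry $a_i\mapsto1-a_i$.

(c) We first show that $\EE N\lesssim\delta^{c_1}$ for some $c_1>0$. On $\mathcal R$, replace $v_i$ by $v_i1_{|v_i|\le K}$ for $i\neq j$. This changes $\EE N$ by $O(\Gamma^C/K)$. If $k$ denotes the resulting kernel, two applications of the Cauchy--Schwarz inequality bound the fourth power of the new supremum by
\[
C\Gamma^C\iint\Big|\int k(x,y)\overline{k(x',y)}\,dy\Big|^2dx\,dx' .
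\]
Expand, and average in $a_j$ first. The expectation is at most $C\Gamma^CK^{4n}\int_{[-4\Gamma,4\Gamma]^4}|\mathcal X\Psi|$, where
\[
\Psi(z,h,h')=V(z)\overline{V(z+h)}\,\overline{V(z+h')}V(z+h+h').
\]
Young's inequality gives $\|\Psi\|_{3/2}\le\|V\|_2^4\lesssim\Gamma^C$. Plancherel's theorem gives $\|\widehat\Psi\|_\infty\le\|\widehat V\|_\infty^2\|V\|_2^2\lesssim\Gamma^C\delta^2$. By Lemma~\ref{xray},
\[
\EE N\lesssim\Gamma^{-1/2}+\Gamma^CK^{-1}+\Gamma^CK^n\delta^c .
\]
Take $K=\Gamma^{C+1}$ and let $\Gamma$ be a small power of $1/\delta$. This proves the claim.

If $\mu>\delta^{c_1/2}$, then (c) follows from Markov's inequality. Otherwise, split each $|v_i|$ smoothly at frequency $R=\delta^{-c_1/(4n)}$. The low frequency part is $O(R^{1/2}w^{-2}\|v_i\|)$ pointwise. By (b),
\[
N\lesssim\iint\frac{W_0|\Pi|}{1+|x|}\le CR^{n/2}\mu^{1/2}+N',\qquad \EE (N')^2\lesssim R^{-c}\mu .
\]
The first term is $O(\delta^{c_1/8})$, so Chebyshev's inequality gives (c) for small $\delta$. For $\delta$ bounded below, (c) follows from (a).
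\end{proof}

\section{Boundedness on Lebesgue spaces}\label{s3}

Let $L$ be a large constant. Choose an odd Schwartz function $\psi$, with spectrum in $\{L\le|\tau|\le2L\}$ and vanishing to order $n$ at $0$, such that
\[
\int_0^\infty\psi_s\,\frac{ds}s=\text{p.v.}\frac1t,\qquad \psi_s=s^{-1}\psi(\cdot/s).
\]
These are finitely many independent linear conditions on $\widehat\psi|_{[L,2L]}$. Choose a Schwartz function $\chi$ with spectrum in $(-1,1)$ and integral $1$, so that its integer translates sum to $1$. Define
\[
\Lambda_I(g,f,\bm b)=\iint\chi\Big(\frac{x-x_I}{|I|}\Big)\psi_{|I|}(y-x)\,g(x)f(y)\prod_{i=1}^nb_i(z_i)\,dx\,dy .
\]
When $I$ is rescaled to $[-\frac12,\frac12)$, the kernel becomes $W(x,y)=\chi(x)\psi(y-x)$, to which Lemma~\ref{single} applies.

Suppose that $\Lambda_I$ does not vanish when its arguments are replaced by their pieces on tiles $(I,\nu_g)$, $(I,\nu_f)$, $(I,\nu_i)$. Then
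\[
\nu_g+\nu_f+\sum\nu_i=O(1),\qquad L-O(1)\le\Big|\nu_f+\sum a_i\nu_i\Big|\le2L+O(1),
\]
with constants independent of $L$. For any $\bm\xi\in\RR^n$, by \eqref{ab}, the same relations hold for the \emph{offsets}
\[
\nu_g-|I|\alpha(\bm\xi),\qquad \nu_f-|I|\beta(\bm\xi),\qquad \nu_i-|I|\xi_i .
\]
If $L$ is large enough, we conclude the following.
\begin{itemize}
\item[(V1)] If the offsets of all the $b_i$ have modulus at most $B\ge1$, those of $f$ and $g$ have modulus at most $C_1B$.
\item[(V2)] At least two of the $n+2$ offsets have modulus greater than $3$.
\end{itemize}

\begin{proposition}\label{local}
Let $1<r_0<2<q<\infty$. Let $\mathcal J$ be a finite family of dyadic subintervals of $I_0$ which contains, with each interval, all its ancestors up to $I_0$. Suppose that $\av{b_i}_I\le1$ for all $i$ and all $I\in\mathcal J$. Then there is a function $X_{\bm a}(x)\ge0$, supported in $I_0$, with $\EE\int X_{\bm a}^{r_0}\lesssim|I_0|$, such that for almost every $\bm a$ and all Schwartz functions $f,g$,
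\[
\sum_{I\in\mathcal J}|\Lambda_I(g,f,\bm b)|\le\int X_{\bm a}\,M_qf\,M_qg .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: frequency sets.}
For each $i$ we construct finite sets $\Xi^\ell_{i,I}\subset\RR$, starting from $\Xi^0_{i,I}=\{0\}$. At level $\ell\ge1$, go through $\mathcal J$ in order of decreasing length. Initialize $\Xi^\ell_{i,I}$ as the union of $\Xi^{\ell-1}_{i,I}$ and, if $I\ne I_0$, the level $\ell$ set of the parent of $I$. As long as there is a $\nu$ with
\[
c_{(I,\nu)}(b_i)\ge2^{-\ell},\qquad\dist(\nu,|I|\Xi^\ell_{i,I})>3,
\]
add $\nu/|I|$ to the set. Stop, however, once $8^\ell$ additions have been made at this level to $I$ and its ancestors together. In that case call $I$ \emph{saturated}.

The sets grow as $\ell$ increases and as $I$ shrinks, and $\#\Xi^\ell_{i,I}\le2\cdot8^\ell$. The tiles used at level $\ell$ are pairwise disjoint. By Lemma~\ref{bessel}, their intervals have total length $O(4^\ell|I_0|)$. Hence the saturated intervals cover a set of measure $O(2^{-\ell}|I_0|)$.

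Let $S^0_{i,I}=\emptyset$, and $S^\ell_{i,I}=\{\nu:\dist(\nu,|I|\Xi^\ell_{i,I})\le2^\ell\}$ for $\ell\ge1$. These sets increase to $\ZZ$. By telescoping, $\Lambda_I=\sum_{\ell\ge1}\sum_{j=1}^n\Lambda_I^{\ell,j}$, where in $\Lambda^{\ell,j}_I$ the function $b_i$ is restricted to the tiles in
\[
S_{i,I}=\begin{cases}S^{\ell-1}_{i,I},&i<j,\\ S^\ell_{j,I}\setminus S^{\ell-1}_{j,I},&i=j,\\ S^\ell_{i,I},&i>j.\end{cases}
\]
Fix $\ell$ and $j$, and write $\Xi_{i,I}=\Xi^\ell_{i,I}$.

For an integer $m\ge\ell$, call $I$ \emph{$m$-generic} if
\begin{equation}\label{gen}
\min\big\{|\alpha(\bm\xi-\bm\xi')|,\ |\beta(\bm\xi-\bm\xi')|\big\}\ge2^{-7nm}|\bm\xi-\bm\xi'|_\infty
\end{equation}
for all $\bm\xi,\bm\xi'\in\prod_i\Xi_{i,I}$. This property passes to ancestors. There are $O(2^{6n\ell})$ pairs, so it fails with probability $O(2^{-m})$. In particular, almost surely every $I\in\mathcal J$ is $m$-generic for some $m$.

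\medskip
\emph{Step 2: forests.}
Fix $m\ge\ell$, and let $\Delta=C_22^{(7n+1)m}$ with $C_2$ large. The \emph{clusters} of $\Xi_{i,I}$ are its connected components when points at distance at most $\Delta/|I|$ are joined. A cluster $\mathfrak c$ has \emph{rank} $\lfloor\log_2\#\mathfrak c\rfloor$. Write $(I',\mathfrak c')\le(I,\mathfrak c)$ if $I'\subset I$ and $\mathfrak c\subset\mathfrak c'$.

If $I'\subset I$, each cluster at $I$ lies in exactly one cluster at $I'$. Moreover, a cluster cannot contain two disjoint sets of its own rank. Hence, among the pairs of a given rank, each lies below exactly one maximal pair. Let $T_i$ be the set of pairs of that rank below a maximal pair $(I_{T_i},\mathfrak c_{T_i})$, and choose $\xi_{T_i}\in\mathfrak c_{T_i}$. For $(I,\mathfrak c)\in T_i$, assign to $T_i$ the tiles $(I,\nu)$ with $\nu\in S_{i,I}$ and $\dist(\nu,|I|\mathfrak c)\le2^\ell$. Since $\Delta>2^{\ell+1}$, every tile of $S_{i,I}$ is assigned exactly once.

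Fix one rank for each $i$; there are $O(\ell^n)$ choices. Consider the tuples $T=(T_1,\dots,T_n)$ with these ranks which have a common interval. Write $I\in T$ if $I$ occurs in every $T_i$, and let $\mathfrak c(I,T)\subset\RR^n$ be the product of the corresponding clusters. Let $I_T$ be the smallest of the $I_{T_i}$, and $\bm\xi_T=(\xi_{T_i})_i$. None of these objects depends on $\bm a$.

The \emph{$f$-tree} of $T$ has top $I_T$ and frequency $\beta(\bm\xi_T)$. Its tiles are the $(I,\nu)$ such that $I\in T$ is $m$-generic and
\[
\dist\big(\nu,|I|\beta(\mathfrak c(I,T))\big)\le C_12^\ell .
\]
Define the \emph{$g$-tree} in the same way with $\alpha$.

We claim that the $f$-trees form a $D$-forest with $\log D\lesssim m$. Clusters have diameter $O(8^\ell\Delta/|I|)$, which bounds the offsets. Distinct $T_i$ of equal rank whose tops meet have distinct frequencies, so $\sum_T1_{I_T}\lesssim8^{n\ell}$.

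Now let $P=(I,\nu)$ and $P'=(I',\nu')$ belong to the $f$-trees of $T$ and $T'$, with $\omega_P\cap\omega_{P'}\ne\emptyset$. If $I'\subset I$, there are $\bm\xi\in\mathfrak c(I,T)$ and $\bm\xi'\in\mathfrak c(I',T')$ with
\[
|\beta(\bm\xi-\bm\xi')|\lesssim2^\ell/|I'| .
\]
If $I'\subset I_T$ and $|I'|\le|I|/D$, the same holds with $\bm\xi=\bm\xi_T$, because $\omega_P$ lies within $2/|I'|$ of $\beta(\bm\xi_T)$. In both cases \eqref{gen} at $I'$ gives $|\bm\xi-\bm\xi'|_\infty\le\Delta/|I'|$. So for each $i$, the pair of $T_i'$ at $I'$ lies below a pair of $T_i$. As the ranks agree, $T=T'$. This proves (F1) and (F2).

The same argument applies to the $g$-trees. Without any need for \eqref{gen}, it also shows that for each $i$ the trees $T_i$ form a $D$-forest. By Lemma~\ref{energy} and H\"older's inequality,
\begin{equation}\label{prod}
\int\sum_T\prod_{i=1}^nE_{T_i}b_i\le\int\prod_{i=1}^n\sum_{T_i}E_{T_i}b_i\lesssim m^C|I_0| ,
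\end{equation}
and likewise with some indices omitted.

\medskip
\emph{Step 3: a deterministic estimate.}
Put $\delta=\min(1,2^{3-\ell})$ and $R=\delta^{-1/100}$. Call a lacunary tile of $T_j$ \emph{near} if $|\nu-\xi_{T_j}|I||\le R$, and \emph{far} otherwise. For each $i\ne j$, choose one of the types central or lacunary. For $j$, choose central, near or far. There are boundedly many choices. Fix one, and let $k$ be the number of indices whose type is not central.

For $I\in T$, let $v_i$ be the sum of the pieces of $b_i$ on the tiles of $T_i$ over $I$ of the chosen type. Let $\gamma_i$ be the $\ell^2$ norm of their coefficients $c_P(b_i)$. Put $\Lambda_{I,T}(g,f)=\Lambda_I(g,f,\bm v)$. Let $O_{I,T}$ be the best constant in
\[
|\Lambda_{I,T}(g_{I,S},f_{I,S'})|\le O_{I,T}\,|I|\,\gamma_I(g,S)\,\gamma_I(f,S')
\]
for all $f,g$ and all finite $S,S'$. Let $O'_{I,T}\le O_{I,T}$ be the best constant when $S$ lies within distance $3$ of $|I|\alpha(\bm\xi_T)$, or $S'$ lies within distance $3$ of $|I|\beta(\bm\xi_T)$.

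Given $x$ and $T$, consider sequences indexed by the intervals $I\in T$ containing $x$. Let $[\,\cdot\,]_0$ denote the $\ell^\infty$ norm, $[\,\cdot\,]_1$ the $\ell^2$ norm, and $[\,\cdot\,]_k$ the $\ell^1$ norm if $k\ge2$. Let $\mathcal C$ be any collection of pairs $(I,T)$ in which $I\in T$ is $m$-generic. Using only pairs in $\mathcal C$, put
\[
X_{\mathcal C}(x)=\sup_T\big([O]_0+[O']_k\big).
\]
We claim that
\begin{equation}\label{det}
\sum_{\mathcal C}|\Lambda_{I,T}(g,f)|\lesssim m^C\int X_{\mathcal C}\,M_2f\,M_2g .
\end{equation}

By (V1), only the tiles of the $f$-tree and the $g$-tree of $T$ contribute to $\Lambda_{I,T}$. Split them into central and lacunary tiles. By (V2), the terms in which exactly one of $f,g$ is central vanish unless $k\ge1$. The term in which both are central vanishes unless $k\ge2$. By H\"older's inequality for sequences, the left side of \eqref{det} is at most
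\[
3\int X_{\mathcal C}\sum_T(E_Tf\cdot E_Tg)^{1/2}.
\]
The same holds for every subcollection.

Let $X_I$ be defined like $X_{\mathcal C}$, using only the intervals that contain $I$. Sort the intervals according to the least powers of two $\lambda,s,s'$ that bound $X_I$, $\av f_I$, $\av g_I$. For the subcollection $\mathcal C'$ given by one class, we have $X_{\mathcal C'}\le\lambda$ everywhere. By Lemma~\ref{energy}, this class contributes at most
\[
Cm^C\lambda ss'\,\big|\{X_{\mathcal C}>\lambda/2,\ M_2f\gtrsim s,\ M_2g\gtrsim s'\}\big| .
\]
Summing over the classes proves \eqref{det}.

\medskip
\emph{Step 4: second moments.}
Let $\Theta=\Theta_{I,T}$ be the quantity of Lemma~\ref{single}(a) for the rescaled functions $v_i$. By \eqref{orth}, we have $O_{I,T}\lesssim\Theta$ and $\EE\,\Theta^2\lesssim\prod\gamma_i^2$. Consequently,
\begin{equation}\label{mom}
\EE\,[\Theta]_k^2\lesssim\prod_{i=1}^nE_{T_i}b_i(x).
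\end{equation}
Indeed, for $k=0$ all $v_i$ are central, and $\Theta\lesssim\prod\gamma_i$ for every $\bm a$. For $k=1$, sum the second moments. For $k\ge2$, use Minkowski's inequality and then the Cauchy--Schwarz inequality on two lacunary factors.

By \eqref{prod}, the function $Y_m=\sup_T[\Theta]_k$ satisfies
\begin{equation}\label{crude}
X_{\mathcal C}\lesssim Y_m\ \text{ for all }\mathcal C,\qquad\EE\int Y_m^2\lesssim m^C|I_0| .
\end{equation}

\medskip
\emph{Step 5: the gain.}
Let $m=\ell$ be large. In this step, use only intervals which are not saturated for $b_j$ at level $\ell-1$. On these intervals, all tiles of $S_{j,I}$ have coefficient at most $\delta$.

Measure subsets of $I_0\times\RR^n$ by $dx\,d\PP$. Call a function of $(x,\bm a)$ \emph{small} if, for some $c>0$, it is $O(2^{-c\ell})$ outside a set of measure $O(2^{-c\ell}|I_0|)$. Call it \emph{tame} if its $L^2$ norm is $O(\ell^C|I_0|^{1/2})$. By Chebyshev's inequality, a small function times a tame one is small.

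\emph{Suppose first that $v_j$ is central or near}, and put $\iota=0$ or $\iota=1$, respectively. Then $|v_j|\lesssim R^{1/2}\gamma_j/w_I$. Hence $O_{I,T}\lesssim R^{1/2}\gamma_j\Theta'$, where $\Theta'$ is formed without the factor $v_j$. It follows that
\[
\sup_T[O]_k\lesssim\sup_{T_j}R^{1/2}[\gamma_j]_\iota\cdot\sup_T[\Theta']_{k-\iota}.
\]
The second factor is tame, by Step 4 with the index $j$ omitted. In the central case, the first factor is $O(R^{1/2}\delta)$.

In the near case, fix $T_j$. Every interval with $\gamma_j\ne0$ satisfies
\[
\dist(\xi_{T_j},\Xi^{\ell-1}_{j,I})\ge2^{\ell-2}/|I| .
\]
The unsaturated intervals of $\mathcal J$ with this property form a family closed under taking ancestors. On this family, $c_{(I,\nu)}(b_j)\le\delta$ whenever $|\nu-\xi_{T_j}|I||\le1/\delta$. By Lemma~\ref{small}, the numbers $|I|\gamma_j^2$ satisfy a Carleson condition with constant $O(R^4\delta^{1/12})$. Expanding the square and using Lemma~\ref{energy}, we obtain
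\[
\sum_{T_j}\int\big(R[\gamma_j]_1^2\big)^2\lesssim R^6\delta^{1/12}\sum_{T_j}\int E_{T_j}b_j\lesssim\delta^{1/50}\ell^C|I_0| .
\]
So the first factor is again small. In both cases $\sup_T([O]_0+[O']_k)$ is small.

\emph{Suppose now that $v_j$ is far.} Remove the modulations $\alpha(\bm\xi_T)$, $\beta(\bm\xi_T)$ and $\xi_{T_i}$ from $g$, $f$ and $v_i$; this leaves the form unchanged. After rescaling, $v_j$ has no spectrum in $(1-R,R-1)$, and the central piece of $f$ or $g$ can be absorbed into the kernel $U$ of Lemma~\ref{single}(b). Thus $O'_{I,T}$ is dominated by a random variable with second moment $O(R^{-c}\prod\gamma_i^2)$. As in Step 4, $\sup_T[O']_k$ is small.

We do not show that $[O]_0$ is small. Instead we treat directly the pairs for which $\Theta$ is large. Let $N_{I,T}$ be the quantity in Lemma~\ref{single}(c), and let $N^*(x)$ be its supremum over all $T$ and all $I\ni x$. Since $k\ge1$, a union bound and \eqref{prod} show that $N^*$ is small. By \eqref{mom} and \eqref{prod}, the function $(\sum_T\sum_{I\ni x}\Theta^2)^{1/2}$ is tame. Interpolation between $L^\infty$ and $L^2(w_I^4\,dx)$ gives
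\[
|\Lambda_{I,T}(g,f)|\lesssim N_{I,T}^{1-2/q}\,\Theta^{2/q}\int_IM_qf\,M_qg .
\]
Let $\theta=2^{-c'\ell}$. If $c'>0$ is small enough, then
\[
\sum_T\ \sum_{I\ni x,\ \Theta>\theta}N_{I,T}^{1-2/q}\Theta^{2/q}\le(N^*)^{1-2/q}\,\theta^{-2}\sum_T\sum_{I\ni x}\Theta^2
\]
is small. This handles the pairs with $\Theta>\theta$. For the other pairs, $[O]_0\lesssim\theta$.

Let $Z_\ell\subset I_0\times\RR^n$ be the union of the exceptional sets above and of the sets $I\times\RR^n$ with $I$ saturated. Its measure is $O(2^{-c\ell}|I_0|)$. Given $\bm a$, call $I$ \emph{good} if it contains a point $x$ with $(x,\bm a)\notin Z_\ell$. The good intervals through any given point all contain such an $x$, because the smallest one does. Therefore each of the small functions above, when formed with good intervals only, is $O(2^{-c\ell})$ everywhere. By \eqref{det},
\begin{equation}\label{gain}
\sum_{T}\ \sum_{I\in T\text{ good, $\ell$-generic}}|\Lambda_{I,T}(g,f)|\lesssim2^{-c\ell}\int_{I_0}M_qf\,M_qg .
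\end{equation}
For the boundedly many remaining values of $\ell$, put $Z_\ell=I_0\times\RR^n$.

\medskip
\emph{Step 6: summation.}
For $m>\ell$, let $Z_m$ be the set of $(x,\bm a)$ such that the smallest interval of $\mathcal J$ containing $x$ is not $(m-1)$-generic. Its measure is $O(2^{-m}|I_0|)$.

Decompose each $\Lambda_I^{\ell,j}$ using the least $m\ge\ell$ for which $I$ is $m$-generic. Either $I$ is covered by \eqref{gain}, or $I\times\{\bm a\}\subset Z_m$, in which case we use \eqref{det} and \eqref{crude}. We obtain the asserted inequality with
\[
X_{\bm a}=C\sum_{\ell,j}\ \sum_{\text{ranks, types}}\Big(2^{-c\ell}1_{I_0}+\sum_{m\ge\ell}m^CY_m1_{Z_m}\Big).
\]
Since $r_0<2$, H\"older's inequality gives
\[
\|Y_m1_{Z_m}\|_{L^{r_0}(dx\,d\PP)}\lesssim m^C2^{-cm}|I_0|^{1/r_0}.
\]
The series therefore converges in $L^{r_0}$ with the required bound.
\end{proof}

We can now prove our main result.

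\begin{theorem}\label{main}
Let $n\ge2$, $A>0$, $2<p_0<\infty$ and $2<p_1,\dots,p_n\le\infty$. Assume that
\[
\frac1r:=\sum_{i=1}^n\frac1{p_i}>\frac12\qquad\text{and}\qquad\frac1p:=\frac1{p_0}+\frac1r\le1 .
\]
Then for all Schwartz functions $b_1,\dots,b_n$,
\[
\Big(\int_{[-A,A]^n}\|H_{\bm a}(\cdot,\bm b)\|_{L^{p_0}\to L^p}^r\,d\bm a\Big)^{1/r}\le C\prod_{i=1}^n\|b_i\|_{p_i},
\]
where $C$ depends only on $n$, $A$ and the exponents.
\end{theorem}

\begin{proof}
We may assume that no $b_i$ is zero. Since $1/p_0+1/p'=1-1/r<1/2$, we can choose $2<q<\min(p_0,p')$ and $r<r_0<2$.

Let $\mathcal D$ consist of the dyadic subintervals of $[-2^K,2^K)$ of length at least $2^{-K}$. For $I\in\mathcal D$, let $s_i(I)$ be the least power of two that bounds $\av{b_i}_{I'}$ for all $I'\in\mathcal D$ containing $I$. The intervals with a given value of $\bm s=(s_1,\dots,s_n)$ split into families as in Proposition~\ref{local}, for the functions $b_i/s_i$. The tops $I_0$ of these families are disjoint, and $M_2b_i\gtrsim s_i$ on each of them. Hence
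\[
\sum_{I\in\mathcal D}|\Lambda_I(g,f,\bm b)|\le\int X_{\bm a}\,M_qf\,M_qg\lesssim\|X_{\bm a}\|_r\|f\|_{p_0}\|g\|_{p'},
\]
where $X_{\bm a}=\sum_{\bm s}s_1\cdots s_n\sum_{I_0}X_{\bm a}^{I_0}$ does not depend on $f$ or $g$.

Let $h\ge0$ have norm one in $L^{r'}(dx\,d\PP)$, and put $\widetilde h=(\EE h^{r_0'})^{1/r_0'}$. Apply H\"older's inequality on each $I_0\times\RR^n$. Since $r_0'<r'$,
\[
\EE\int hX_{\bm a}\lesssim\sum_{\bm s}s_1\cdots s_n\sum_{I_0}\int_{I_0}M_{r_0'}\widetilde h\lesssim\int M_{r_0'}\widetilde h\,\prod_{i=1}^nM_2b_i\lesssim\prod_{i=1}^n\|b_i\|_{p_i}.
\]
By monotone convergence as $K\to\infty$, the quantity
\[
\sup\Big\{\sum_{I\text{ dyadic}}|\Lambda_I(g,f,\bm b)|:\ \|f\|_{p_0}\le1,\ \|g\|_{p'}\le1\Big\}
\]
has $L^r(\PP)$ norm $O(\prod\|b_i\|_{p_i})$. This bounds the operator in which $1/t$ is replaced by $\sum_{k\in\ZZ}\psi_{2^k}$. By dilation, the same bound holds for $\sum_k\psi_{s2^k}$ with $1\le s\le2$. Integrate with respect to $ds/s$, and recall that $\varphi$ is bounded below on $[-A,A]$.
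\end{proof}

\begin{proof}[Proof of Theorem~\ref{model}]
Take $p_0=\dots=p_n=n+1$, so that $r=(n+1)/n$ and $p=1$.
\end{proof}

\section{Applications}\label{s4}

We now turn to modulation spaces. Write $\square_\nu u=u_{([0,1),\nu)}$. For $1\le p,q\le\infty$, the norm of $M^{p,q}(\RR)$ is equivalent to the $\ell^q$ norm of the sequence $(\|\square_\nu u\|_p)_{\nu\in\ZZ}$; see \cite{Fei}. Boundedness below means an estimate for Schwartz functions.

\subsection{Fixed slopes}
For $n=1$, the sufficiency in the next theorem under strict inequality is due to Molahajloo, Okoudjou and Pfander \cite{MOP}, as are some cases with $n=2$.

\begin{theorem}\label{mod}
Let $n\ge1$, let $0,1,a_1,\dots,a_n$ be distinct, and let $1\le p,q,p_i,q_i\le\infty$. Then $H_{\bm a}$ is bounded from $M^{p_0,q_0}\times\dots\times M^{p_n,q_n}$ into $M^{p,q}$ if and only if
\begin{equation}\label{young}
\sum_{i=0}^n\frac1{q_i}\ge n+\frac1q
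\end{equation}
and one of the following holds:
\begin{enumerate}
\item $\sum_{i=0}^n1/p_i>1/p$;
\item $\sum_{i=0}^n1/p_i=1/p$, and $H_{\bm a}$ is bounded from $L^{p_0}\times\dots\times L^{p_n}$ into $L^p$.
\end{enumerate}
\end{theorem}

\begin{proof}
The function $H_{\bm a}(\square_{\nu_0}f_0,\dots,\square_{\nu_n}f_n)$ has spectrum within distance $n+1$ of $\sum\nu_i$. By \eqref{young} and Young's inequality, sufficiency follows if its $L^p$ norm is $O(\prod\|\square_{\nu_i}f_i\|_{p_i})$. In case (2) this is assumed.

In case (1), pair with a function in $L^{p'}$, which we may take to have spectrum in an interval of bounded length. After removing modulations, the pairing is
\[
\text{p.v.}\int e(\tau t)F(t)\,\frac{dt}t,\qquad F(t)=\int\prod_{i=-1}^nu_i(x+a_it)\,dx .
\]
Here $\tau\in\RR$, $a_{-1}=0$, $a_0=1$, $p_{-1}=p'$, and all $u_i$ have spectrum in a fixed interval. Normalize $\|u_i\|_{p_i}=1$.

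The reciprocals of these $n+2$ exponents sum to more than $1$, and Bernstein's inequality allows us to decrease them. H\"older's inequality therefore gives $\|F\|_\infty+\|F'\|_\infty\lesssim1$. This controls the integral over $|t|\le1$, uniformly in $\tau$.

At least two of the reciprocals are positive. If the corresponding two functions are measured in $L^1$ and the others in $L^\infty$, then $F$ is controlled in $L^1$, because the slopes are distinct. Interpolating between this bound, with a small weight, and H\"older's inequality gives $\|F\|_s\lesssim1$ for some $s<\infty$. This controls the integral over $|t|>1$.

For necessity, let the $f_i$ have compact spectrum, and replace them by $f_i(\lambda\,\cdot)$ with $\lambda\to0$. The modulation norms then become equivalent to Lebesgue norms. Since $H_{\bm a}$ commutes with dilations, this forces (1) or (2).

Finally, let $h\ne0$ be a Schwartz function with spectrum in a sufficiently small neighborhood of $0$. Put $f_i=h\sum_{k=1}^Ne(k\,\cdot)$ for $i\ge1$, and $f_0=e(BN\,\cdot)f_1$ with $B$ a large integer. The symbol of $H_{\bm a}$ is constant on the relevant frequencies, so $H_{\bm a}(f_0,\dots,f_n)=\pi i\prod f_i$. Its $M^{p,q}$ norm is at least $cN^{n+1/q}$, whereas $\|f_i\|_{M^{p_i,q_i}}\lesssim N^{1/q_i}$. This gives \eqref{young}.
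\end{proof}

\begin{example}\rm
Let $\bm a=(2,3)$. By \cite{OAI} and \cite[Theorem 1.1]{Hu}, the Lebesgue estimate in (2) holds for $2<p_i<\infty$ and $1\le p<2$. For instance, this trilinear Hilbert transform maps $M^{3,q_0}\times M^{3,q_1}\times M^{3,q_2}$ into $M^{1,q}$ exactly when $1/q_0+1/q_1+1/q_2\ge2+1/q$.
\end{example}

\subsection{Generic slopes}
Theorem~\ref{main} yields estimates on the critical hyperplane in every degree.

\begin{corollary}\label{crit}
Let the exponents be as in Theorem~\ref{main}, and let $1\le q\le\infty$. Then
\[
\Big(\int_{[-A,A]^n}\|H_{\bm a}(\cdot,\bm b)\|^r_{M^{p_0,q}\to M^{p,q}}\,d\bm a\Big)^{1/r}\le C\prod_{i=1}^n\|b_i\|_{M^{p_i,1}} .
\]
\end{corollary}

\begin{proof}
The operator $H_{\bm a}(\cdot,\square_{\nu_1}b_1,\dots,\square_{\nu_n}b_n)$ shifts spectra by $\sum\nu_i+O(1)$. Its norm from $M^{p_0,q}$ to $M^{p,q}$ is therefore at most a constant times its norm from $L^{p_0}$ to $L^p$. Apply Theorem~\ref{main} and sum over $\nu_1,\dots,\nu_n$.
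\end{proof}

\end{document}
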